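\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\title[A steady state away from the basin of zero]{A steady state of the superlinear heat equation outside the closure of the basin of zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Dirichlet problem for $u_t-\Delta u=|u|^{p-1}u$, we show that the set of initial data of global solutions need not be the closure of the domain of attraction of zero. Let $N=2$ and $p>2$, or $N=3$ and $7/3<p<5$. After the removal of finitely many suitable small balls, any smooth bounded domain of $\R^N$ carries a nondegenerate steady state of Morse index two such that every solution issuing from it blows up in finite time.
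\end{abstract}

\maketitle

\section{Motivations and main results}

The object of this paper is the semilinear heat equation
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=|u|^{p-1}u&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0\in C_0(\Omega),
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^N$, with $p>1$ and $(N-2)p<N+2$.

Let $\G$ be the set of data whose solution is global, and $\G_0\subset\G$ the set of those whose solution tends to $0$. The set $\G_0$ is open. By the a priori estimates of \cite{CL,Gi,Qu}, the set $\G$ is closed and global solutions accumulate only at equilibria. Thus $\overline{\G_0}\subset\G$, and a basic question about the phase portrait is whether
\begin{equation}\label{question}
\G=\overline{\G_0}.
\end{equation}
In words, does every global solution either decay or lie on the threshold of decay? In particular, does every nontrivial equilibrium belong to $\partial\G_0$?

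The answer is positive for data of one sign: if $0\le u_0\in\G$, then $\lambda u_0\in\G_0$ for $0\le\lambda<1$ (see \cite{Li,QS}). When $N=1$ the same holds for every equilibrium $u_0$ (see the introduction of \cite{DPS}). In higher dimensions many sign-changing equilibria have been found on $\partial\G_0$, and the flow on this boundary is a standard tool for producing them. We refer to \cite{AB,GW,DIP,CDW2} for this method and for the structure of $\G$ and $\G_0$.

The first indication that sign-changing data behave differently is due to Cazenave, Dickstein and Weissler \cite{CDW1}. For radial nodal equilibria $\bar u$ in a ball, with $N\ge3$ and $p$ nearly critical, they proved that
\begin{equation}\label{star}
\lambda\bar u\notin\G\qquad\text{for $\lambda\ne1$ close to $1$},
\end{equation}
so that $\G$ is not star-shaped. This was extended to general domains in \cite{MPS}, and to planar problems with large $p$ in \cite{DPS,DI}. However, \eqref{star} concerns a single line through $\bar u$. The unstable manifold of a nodal equilibrium has dimension at least two, and \eqref{star} does not prevent it from meeting $\G_0$. To our knowledge, no domain and no subcritical exponent for which \eqref{question} fails were known.

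We show that \eqref{question} is false in general. Throughout the paper
\begin{equation}\label{range}
N=2,\quad p>2,\qquad\text{or}\qquad N=3,\quad \tfrac73<p<5 .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{range} and let $D\subset\R^N$ be any smooth bounded domain. One can remove from $D$ finitely many disjoint closed balls, of arbitrarily small total volume, so that in the remaining domain $\Omega$ problem \eqref{P} has an equilibrium $\bar u$ with the following properties.
\begin{enumerate}
\item[(i)] $\bar u$ changes sign, is nondegenerate and has Morse index $2$.
\item[(ii)] Every nonconstant solution which tends to $\bar u$ as $t\to-\infty$ blows up in finite time.
\item[(iii)] Near $\bar u$, the set $\G$ coincides with the local stable manifold of $\bar u$, which has codimension $2$.
\end{enumerate}
In particular $\bar u\in\G\setminus\overline{\G_0}$.
\end{theorem}

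The theorem covers the cubic equation in dimensions two and three. No such equilibrium exists for $N=1$, by the result recalled above. The Morse index is also the least possible, since equilibria of index one do not change sign.

Small holes can imitate any bounded nonnegative potential \cite{CM,DM}. We therefore work mostly with
\begin{equation}\label{PV}
u_t-\Delta u+V(x)u=f(u)\ \text{ in }B_R,\qquad u=0\ \text{ on }\partial B_R,
\end{equation}
where $f(u)=|u|^{p-1}u$ and $B_R=\{|x|<R\}$. Its energy
\[
E(u)=\frac12\int(|\nabla u|^2+Vu^2)-\frac1{p+1}\int|u|^{p+1}
\]
satisfies, along solutions,
\begin{equation}\label{energy}
\frac{d}{dt}E(u)=-\|u_t\|_2^2,\qquad E(u)=\Big(\frac12-\frac1{p+1}\Big)\int|u|^{p+1}-\frac12\int uu_t .
\end{equation}
A solution which reaches negative energy blows up \cite{Le}. The main step is the following.

\begin{theorem}\label{pot}
Assume \eqref{range}. For every large $R$ there are $0\le V\in L^\infty(B_R)$ and a nondegenerate sign-changing equilibrium $u_*$ of \eqref{PV}, of Morse index $2$, such that every nonconstant solution tending to $u_*$ as $t\to-\infty$ reaches negative energy.
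\end{theorem}

The equilibrium $u_*$ consists of two bubbles, a positive one of width $1$ and a negative one of width $R$, separated by a potential barrier. Each contributes one unstable direction. To reach $0$, a solution would have to dissolve both, and we arrange that neither can go first.

The inner bubble sends a small positive flux through the barrier, and this flux keeps the outer bubble in balance. If the flux decreases, the outer bubble becomes more and more negative. On the other hand, the inner bubble sits next to a saddle-node bifurcation, which we call a fold. As soon as the outer bubble starts to decay, it pushes the inner one over the fold, and all the steady states available beyond the fold have a smaller flux. Because of the difference of scales, this happens before the outer bubble has made any real progress.

Counting unstable directions one bubble at a time is familiar from the theory of bubble towers, see \cite{ADI}. The idea of prescribing the dynamics of a spatially homogeneous parabolic equation through the domain appears in \cite{DP}, where the nonlinearity may be chosen as well.

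The contents of the paper are the following.
\tableofcontents

\section{The inner bubble}\label{sec:inner}

Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^p$ in $H^1(\R^N)$, and $E_Q$ its energy. It is the only positive solution up to translations, it has Morse index one, and the kernel of its linearization is spanned by the $\partial_iQ$ (see \cite{Kw,ABC}). Note that $f\in C^2(\R)$, since $p>2$.

\subsection{The height of the barrier}
The next lemma adapts the rescaling argument of Giga \cite{Gi}.

\begin{lemma}\label{giga}
There is $K\ge4p+\|Q\|_\infty$ such that, with $\Lambda=K^p$, the following holds. Let $1\le\ell\le L/3-1$ and $R\ge L+1$. Let $V\ge0$ be bounded, with $V\le2$ in $B_\ell$, $V\ge\Lambda/2$ in $B_L\setminus B_{\ell+1/\Lambda}$ and $V=0$ outside $B_L$. Let $u$ solve \eqref{PV} on $(-\infty,T]$ with
\[
|u|\le K,\qquad\iint u_t^2\le E_Q,\qquad u\ge-1\text{ in }B_{2L/3},\qquad u\le1\text{ outside }B_{L/3}.
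\]
Then $|u|<K$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $K\to\infty$ and $|u(x_K,t_K)|=K$. Extend $u$ by zero, put $\lambda=K^{-(p-1)/2}$ and consider
\[
w_K(x,t)=K^{-1}u(x_K+\lambda x,\,t_K+\lambda^2t),\qquad t\le0 .
\]
Since $p$ is subcritical, $\iint(\partial_tw_K)^2\le K^{-2}\lambda^{2-N}E_Q\to0$. By Caccioppoli's inequality, $|\nabla w_K|^2+\lambda^2Vw_K^2$ is bounded in $L^1_{\rm loc}$. So a subsequence converges in $L^2_{\rm loc}$ to a time-independent $w\in H^1_{\rm loc}(\R^N)$ with $|w|\le1$.

The function $|w_K|$ is a subsolution of $z_t-\Delta z=z$ and equals $1$ at the origin, so $w\ne0$ by the mean value inequality. By the last two assumptions, $w$ has one sign. The rescaled potential tends to $0$ in $B_\ell$, vanishes outside $B_L$ and tends to $\infty$ in $B_L\setminus B_{\ell+1/\Lambda}$. The remaining layer has rescaled width tending to $0$. Hence $w$ solves $-\Delta w=f(w)$ either in $\R^N$, or in a half-space outside which it vanishes. Both cases are excluded by the Liouville theorems of Gidas and Spruck \cite{GS}.
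\end{proof}

From now on $K$ and $\Lambda$ are fixed. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $\ell\ge1$ set
\[
V_0(x)=1+(\Lambda-1)\,\chi\big(\Lambda(|x|-\ell)\big),\qquad H_0=-\Delta+V_0 .
\]
Let $h$ be the radial solution of $H_0h=0$ in $\R^N$ with $h(0)=1$. As $V_0$ is nondecreasing, the Riccati equation for $h'/h$ gives $0\le h'\le\sqrt{V_0}\,h$, and also $h'\ge ch$ for $r\ge1$. It follows that
\begin{equation}\label{super}
\Delta h^{\pm1/2}\le\tfrac12V_0\,h^{\pm1/2}.
\end{equation}
For bounded radial $g$ we have
\begin{equation}\label{green}
H_0^{-1}g(r)=h(r)\int_r^\infty\frac1{h(t)^2t^{N-1}}\int_0^th(s)g(s)s^{N-1}\,ds\,dt .
\end{equation}

\subsection{A solution at a fold}
Given $W_0\in C_c^\infty(B_\ell)$, consider
\begin{equation}\label{ref}
H_0w+W_0w=f(w),\qquad w\in H^1(\R^N).
\end{equation}
We denote by $J$ the corresponding energy, and we define the \emph{flux} of $w$ as
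\[
q(w)=\int_{\R^N}\big(f(w)-W_0w\big)h .
\]

\begin{proposition}\label{fold}
There are $\ell\ge1$, $W_0$ with $|W_0|\le1/8$, a number $\vartheta\in(0,1)$ and a positive solution $\omega$ of \eqref{ref} with the following properties.
\begin{enumerate}
\item[(i)] $J(\omega)<E_Q$, $\|\omega\|_\infty\le\|Q\|_\infty+1$ and $q(\omega)>0$. Moreover $\omega$ is isolated in $L^\infty$ among the solutions of \eqref{ref}.
\item[(ii)] The operator $\LL_0=H_0+W_0-f'(\omega)$ has Morse index one. Its kernel is spanned by a function $\psi$ with $\|\psi\|_2=1$ and
\[
\gamma:=\frac12\int f''(\omega)\psi^3>0,\qquad\gamma_1:=\int\big(f'(\omega)-W_0\big)\psi h>0 .
\]
Moreover $\omega+|\psi|\le Ch^{-1}$.
\item[(iii)] Every solution $w\ge0$ of \eqref{ref} with $J(w)<J(\omega)$ satisfies $q(w)\le\vartheta q(\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a finite dimensional model.} We call $\xi$ a fold of a function $\Phi$, with direction $e$, if at $\xi$ we have $\nabla\Phi=0$, $D^2\Phi\ge0$ with kernel $\R e$, and $\partial_e^3\Phi<0$, where $|e|=1$. Omitting the third coordinates when $N=2$, put $\xi^0=(1,3,0)$, $\xi^1=(2,2,0)$ and
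\[
P(\xi)=\tfrac14t_1^4-\tfrac13t_1^3+\tfrac12(t_2+t_1^2)^2+\tfrac12t_3^2,\qquad t=\xi-\xi^0 .
\]
The only critical points of $P$ are $\xi^1$ and $\xi^0$, and the latter is a fold with direction $e_1$. Let $\mathcal K$ be the compact set $\{P\le1/2\}$. Choose $\Phi^0,\Phi^1\in C_c^\infty(\R^N)$ with $\Phi^0=P-1$ on $\mathcal K$, $\Phi^0\ge-1/2$ elsewhere, and $\partial_1\Phi^1(\xi^0)\ne0$.

For $\Phi_s=\Phi^0+s\Phi^1$, the system $\nabla\Phi_s=0$, $\lambda_{\min}(D^2\Phi_s)=0$ has the nondegenerate solution $(\xi,s)=(\xi^0,0)$. Hence every family whose gradient is sufficiently close to this one, in $C^2$ with respect to $(\xi,s)$, has the following property.
\begin{itemize}
\item[(F)] For some small $s$ there is a fold $\xi_*$ near $\xi^0$, with direction $e$, such that $|\xi_*|>3.1$ and $e\cdot\xi_*>1/2$. All other critical points in $\mathcal K$ satisfy $|\xi|<2.9$.
\end{itemize}
There is no second critical point near $\xi^0$ because, once the nondegenerate variables are eliminated, the derivative is a strictly concave function of one variable with a double zero.

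The Fourier transform of $Q^2$ is analytic, so it vanishes only on a null set. Therefore the convolutions of $Q^2$ with test functions are dense in every $H^k(\R^N)$. We can thus fix $Z_s=Z^0+sZ^1$, with $Z^0,Z^1\in C_c^\infty(\R^N)$, such that
\[
\Phi_s(\xi):=\int Z_s(x+\xi)Q(x)^2\,dx
\]
is as close as we wish to $\Phi^0+s\Phi^1$ in $C^3(\R^N)$. We do so in such a way that all families near $\Phi_s$ satisfy (F), with $\Phi_s(\xi_*)<-0.9$, and with $\Phi_s>-0.6$ outside $\mathcal K$.

\emph{Step 2: reduction.} Take $W_0=\sigma Z_s$ and $\ell=1/\sigma$, with $\sigma>0$ small. We use the usual Lyapunov--Schmidt scheme, as in \cite{ABC}. For $\xi$ in a compact set, we look for $\widetilde w=Q+\varphi$ and $c\in\R^N$ with $\int\varphi\nabla Q=0$ and
\begin{equation}\label{LS}
\widetilde w=G_\xi\big(f(\widetilde w)-\sigma Z_s(\cdot+\xi)\widetilde w+c\cdot\nabla Q\big),\qquad G_\xi=\big(-\Delta+V_0(\cdot+\xi)\big)^{-1}.
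\end{equation}
Let $X_\theta$ be the space of continuous functions with norm $\sup e^{\theta|x|}|w|$. The map $f:X_{1/2}\to X_{3/4}$ is $C^2$. We have $0\le G_\xi\le(-\Delta+1)^{-1}$ in the sense of kernels. By the resolvent identity, $G_\xi-(-\Delta+1)^{-1}$ and its derivatives in $\xi$ are $O(e^{-\ell/4})$ as operators $X_{3/4}\to X_{1/2}$. Since $Q$ is nondegenerate, the implicit function theorem gives a locally unique solution of \eqref{LS}, with $\varphi=O(\sigma)$ in $X_{1/2}$ together with two derivatives in $(\xi,s)$.

Put $w_\xi=\widetilde w(\cdot-\xi)$ and $\Psi(\xi)=J(w_\xi)$. The solutions of \eqref{ref} which are close in $X_{1/2}$ to these translates of $Q$ are exactly the $w_\xi$ with $\nabla\Psi(\xi)=0$. They are positive, as one sees by testing with the negative part. Moreover
\[
\Psi=E_Q+\tfrac\sigma2\Phi_s+O(\sigma^2),\qquad
\nabla\Psi=\tfrac12\int\nabla(V_0+W_0)(x+\xi)\,\widetilde w^2=\tfrac\sigma2\nabla\Phi_s+O(\sigma^2),
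\]
the last estimate holding in $C^2$. So $\Psi$ satisfies (F). We take the corresponding $s$ and set $\omega=w_{\xi_*}$.

\emph{Step 3: the linearization.} Differentiating the equation of $w_\xi$ at $\xi_*$ shows that the functions $\partial_{\xi_i}w_\xi$ are $J''(\omega)$-orthogonal to $\{\nabla Q(\cdot-\xi_*)\}^\perp$. On their span, $J''(\omega)$ is represented by $D^2\Psi(\xi_*)$. On $\{\nabla Q(\cdot-\xi_*)\}^\perp$ it is nondegenerate of index one, because $V_0\ge1$ and the form is negative at $Q(\cdot-\xi_*)$. Hence $\LL_0$ has index one and its kernel is spanned by $\partial_ew_\xi$, which we normalize to get $\psi$. Since
\[
0>\partial_e^3\Psi(\xi_*)=-\int f''(\omega)(\partial_ew_\xi)^3,
\]
we have $\gamma>0$.

By \eqref{super} and the maximum principle, the solutions $w_\xi$ and the function $\psi$ are bounded by $Ch^{-1/2}$, uniformly in $\sigma$. For fixed $\sigma$, \eqref{green} improves this to $Ch^{-1}$, because $h^{1-p/2}$ is integrable.

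Let $h_\infty$ be the radial solution of $\Delta h_\infty=h_\infty$ with $h_\infty(0)=1$. Then $h\ge h_\infty$, with equality in $B_\ell$. The mean value property gives $\int Q^p(x-\xi)h_\infty(x)\,dx=c_1h_\infty(\xi)$ with $c_1>0$. By dominated convergence, as $\sigma\to0$,
\begin{equation}\label{qlim}
q(w_\xi)=c_1h_\infty(\xi)+o(1)\quad\text{at critical points},\qquad\gamma_1=c_2\,\partial_eh_\infty(\xi_*)+o(1),
\end{equation}
with $c_2>0$. As $h_\infty$ is radially increasing and $e\cdot\xi_*>1/2$, we get $\gamma_1>0$.

A solution close to $\omega$ in $L^\infty$ is bounded in $X_{3/4}$ by the maximum principle, hence close to $\omega$ in $X_{1/2}$. By (F) it equals $\omega$. This proves (i) and (ii).

\emph{Step 4: solutions of lower energy.} Let $\sigma\to0$ and let $w=w_\sigma\ge0$ be nonzero solutions with $J(w)<J(\omega)\le E_Q-c\sigma$. Let $S=\|Q\|_{p+1}^{p-1}$ be the best constant in $S\|w\|_{p+1}^2\le\|w\|_{H^1}^2$. Then
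\[
\|w\|_{H^1}^2+\sigma\int Z_sw^2\le\|w\|_{p+1}^{p+1}\le(S-c\sigma)\|w\|_{p+1}^2 .
\]
So $w_\sigma$ is an optimizing sequence for $S$, with $\|w_\sigma\|_{p+1}^{p-1}\to S$ and $\int Z_sw_\sigma^2\le-c$. Its weak limits are therefore nonzero, and a subsequence converges in $H^1$ to a translate of $Q$. By elliptic estimates and the maximum principle it converges in $X_{1/2}$ too.

Thus $w_\sigma=w_\xi$ for a critical point $\xi$ with $\Psi(\xi)<\Psi(\xi_*)$. This forces $\xi\in\mathcal K\setminus\{\xi_*\}$, and so $|\xi|<2.9$. By \eqref{qlim}, (iii) holds for small $\sigma$, with any fixed $\vartheta$ strictly between $h_\infty(2.9)/h_\infty(3.1)$ and $1$.
\end{proof}

The objects of Proposition \ref{fold} are now fixed, and only $R$ will vary.

\section{Construction of the two-bubble equilibrium}

\subsection{Scales}
We write $A\lesssim B$, or $A=\tO(B)$, if $|A|\le(\log R)^CB$ for large $R$. We write $A\ll B$ if $|A|\le R^{-\kappa}B$ for some $\kappa>0$ and large $R$. Constants never depend on $R$, on time, or on the particular solution considered.

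By \eqref{range} we can fix $\beta$ with $\frac2{p-1}<\beta<3-\frac N2$. Set
\[
a=R^{-2/(p-1)},\qquad\e=R^{-\beta},\qquad\eta=\e^2R^{2-N},\qquad\tau=\eta^{3/8}(\e a)^{1/4}.
\]
Here $a$ will be the height of the outer bubble and $\e$ the transmission factor of the barrier. The number $\eta$ will measure the coupling of the two bubbles, and $\tau$ the distance of the inner one from the fold. Since $p$ is subcritical, $a\ll R^{1-N/2}$. Hence
\begin{equation}\label{scales}
R^{-2}\ll\sqrt\eta\le\e\ll a,\qquad\e a\ll\tau\ll\sqrt\eta,\qquad\e a\sqrt\eta\ll\tau^2 .
\end{equation}

Define $L$ by $h(L)=1/\e$, so that $L$ is of order $\log R$. Let
\[
H=-\Delta+V_0\one_{B_L}\quad\text{in }B_R,
\]
with Dirichlet conditions. Let $h_R$ be the $C^1$ radial function which equals $h$ in $B_L$ and is harmonic outside. It is increasing, and $1\le\e h_R\lesssim1$ in $B_R\setminus B_L$. We measure solutions and sources with the respective weights
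\[
\Theta=\begin{cases}h^{-1}&\text{in }B_L,\\ \e|x|^{2-N}&\text{in }B_R\setminus B_L,\end{cases}
\qquad
\Gamma=\begin{cases}\Theta&\text{in }B_L,\\ R^{-2}\Theta&\text{in }B_R\setminus B_L.\end{cases}
\]
Formula \eqref{green} holds for $H$, with $h_R$ in place of $h$ and $R$ in place of $\infty$. From it and from the definitions,
\begin{equation}\label{weights}
\e R^{2-N}\le\Theta,\qquad\int_{B_R}\Gamma h_R\lesssim1,\qquad H^{-1}\Gamma\lesssim\Theta .
\end{equation}

\subsection{The outer bubble}
Let $U_0$ be the positive solution of $-\Delta U_0=U_0^p$ in $H^1_0(B_1)$. It is unique, nondegenerate and of Morse index one (see \cite{DGP}).

\begin{lemma}\label{outer}
For large $R$ there is a positive radial solution of $HU=U^p$, with $U\le Ca$ and $a^{-1}U(R\,\cdot)\to U_0$ in $H^1_0(B_1)$. The first eigenvalue of
\[
\LL=H-f'(U)
\]
is $-\mu$, with $cR^{-2}\le\mu\le CR^{-2}$, and the other eigenvalues are at least $cR^{-2}$. The first eigenfunction $\phi>0$, normalized by $\int\phi^2=R^N$, satisfies
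\[
\phi\le C,\qquad\phi\le C\phi(0)h_R,\qquad\e\lesssim\phi(0)\lesssim\e .
\]
In $B_L$ we have $\phi=\phi(0)h\,(1+O(R^{-1}))$ and $U\le C\e ah$.
\end{lemma}

\begin{proof}
Take for $U$ the suitably normalized radial minimizer of $\langle HU,U\rangle/\|U\|_{p+1}^2$, and rescale to $B_1$. The potential is nonnegative and supported in $B_{L/R}$, and $C_c^\infty(B_1\setminus\{0\})$ is dense in $H^1_0(B_1)$. Hence the minima and the minimizers converge to those of the problem without potential. By min-max, so do the eigenvalues of the linearization. The bounds $U\le Ca$ and $\phi\le C$ follow by the usual bootstrap, in which the nonnegative potential can be dropped.

Both $k=U/h_R$ and $k=\phi/h_R$ satisfy $|(h_R^2r^{N-1}k')'|\le CR^{-2}h_R^2r^{N-1}k$. As $h_R$ increases, $|k'(r)|\le CR^{-2}r\sup_{[0,r]}k$. Thus $k=k(0)(1+O(r^2/R^2))$ on $[0,R]$, which gives the remaining statements.
\end{proof}

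\begin{lemma}\label{linear}
Let $v$ be a bounded solution of $v_t+\LL v=S$ on $(-\infty,T]$, with $|S|\le A\Gamma$. Let $y=R^{-N}\int v\phi$. Then
\[
|\dot y-\mu y|\lesssim A\e R^{-N},\qquad|v-y\phi|\lesssim A\Theta .
\]
In particular $|\LL^{-1}S|\lesssim A\Theta$ when $S$ does not depend on time.
\end{lemma}

\begin{proof}
The first bound follows from $\int\Gamma\phi\lesssim\e$. With $\Pi$ the projection onto $\phi^\perp$,
\[
(v-y\phi)(t)=\int_0^\infty e^{-s\LL}\,\Pi S(t-s)\,ds .
\]
In the sense of kernels, $0\le e^{-s\LL}\le e^{Cs/R^2}e^{-sH}$, and $e^{-sH}$ is bounded by the Gaussian. So the integral over $s\le R^2$ is $\lesssim A(H^{-1}\Gamma+\e R^{2-N})\lesssim A\Theta$.

For $s\ge R^2$, the Gaussian bound and the spectral gap give
\[
\|e^{-s\LL}\Pi S\|_\infty\le CAR^{-N}e^{-cs/R^2}\,\|e^{-R^2H/3}\Gamma\|_1 .
\]
Comparison in $B_L$, where $V_0\ge1$, shows that $e^{-sH}1\le\e h_R+e^{-s}$. By duality the last norm is $\lesssim\e$. So this part of the integral is $\lesssim A\e R^{2-N}\le A\Theta$.
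\end{proof}

\subsection{Gluing}
We take $V=V_0\one_{B_L}+W$, with $W$ close to $W_0$. For $v=u+U$, equation \eqref{PV} becomes
\begin{equation}\label{veq}
v_t+\LL v=\mathcal R(v)-Wu,\qquad\mathcal R(v)=f(v-U)+f(U)-f'(U)v .
\end{equation}
For bounded $v$,
\begin{equation}\label{rem}
|\mathcal R(v)|\le C(U+|v|)^{p-2}v^2,\qquad|\mathcal R(v)-f(v)|\le CU|v| .
\end{equation}

\begin{proposition}\label{glue}
For large $R$ there is $W$, supported in a ball on which $h\lesssim1$, with $|W-W_0|\lesssim\e a$, such that \eqref{PV} has an equilibrium $u_*=v_*-U$ with
\begin{equation}\label{vstar}
|v_*|\lesssim\Theta\ \text{ in }B_R,\qquad|v_*-\omega+\tau\psi|\lesssim\e ah\ \text{ in }B_L .
\end{equation}
\end{proposition}

\begin{proof}
Put $\omega_\tau=\omega-\tau\psi$ and $S_0=H_0\omega_\tau$. Then $|S_0|\le Ch^{-1}$ and
\[
S_0=f(\omega_\tau)-W_0\omega_\tau+O(\tau^2),\qquad\tau^2\le\e a .
\]
By Lemma \ref{linear}, there is a positive power $M$ of $\log R$ such that $|S|\le|S_0|\one_{B_L}+\Gamma$ implies $|\LL^{-1}S|\le M\Theta$. Define $\ell_1$ by $h(\ell_1)=M^3$.

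If $|v|\le M\Theta$, then \eqref{rem} gives $|\mathcal R(v)|\le CM^{-1}\Gamma$ in $B_L\setminus B_{\ell_1}$, and $|\mathcal R(v)|\le CM^2(\e/a)\Gamma$ outside $B_L$. By Schauder's theorem there is $v_*$ with $|v_*|\le M\Theta$ and
\[
\LL v_*=S_0\one_{B_{\ell_1}}+\mathcal R(v_*)\one_{B_R\setminus B_{\ell_1}} .
\]

Let $z=v_*-\omega_\tau$ and $Z=\sup_{B_L}|z|/h$. In $B_L$ we have $U|v_*|\lesssim\e a$ and $|f(v_*)-f(\omega_\tau)|\le CMZ$ for $|x|>\ell_1$. So by \eqref{rem}
\[
|H_0z|\le\tO(\e a)+CMZ\,\one_{\{|x|>\ell_1\}}\ \text{ in }B_L,\qquad|z|\lesssim\e^2h\ \text{ on }\partial B_L .
\]
We compare with the supersolutions $1$, $h$ and $\min\{1,h/h(\ell_1)\}$. This gives $Z\le\tO(\e a)+CM^{-2}Z$, and \eqref{vstar} follows.

Since $\ell_1\le C\log\log R$, Harnack's inequality gives $\omega\gtrsim1$ in $B_{\ell_1}$. Thus $u_*=\omega_\tau+\tO(\e a)\gtrsim1$ there. Define $W=(\mathcal R(v_*)-S_0)/u_*$ in $B_{\ell_1}$, and $W=0$ elsewhere. Then $v_*$ solves \eqref{veq}. Finally $\mathcal R(v_*)-S_0=W_0u_*+\tO(\e a)$ in $B_{\ell_1}$, so $|W-W_0|\lesssim\e a$.
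\end{proof}

We record some consequences, valid for large $R$. We have $|W|\le\min\{1/4,Ch^{-1}\}$, and $V$ is as in Lemma \ref{giga}. The function $u_*$ changes sign, since $u_*(0)>0$ and $|v_*|\ll a$ outside $B_L$. Interpolating the bounds in \eqref{vstar}, we get $|v_*-\omega|\ll h^{-1/2}$ in $B_L$. Since $a^{p+1}R^N=a^2R^{N-2}\to0$, it follows that
\begin{equation}\label{Estar}
\|u_*\|_\infty<K,\qquad E(u_*)\to J(\omega)<E_Q .
\end{equation}

\section{Solutions issuing from the equilibrium}

We call a maximal solution $u$ of \eqref{PV} \emph{admissible} if $u(t)\to u_*$ uniformly as $t\to-\infty$ and $E(u(t))\ge0$ throughout its existence. By \eqref{energy} and \eqref{Estar}, it satisfies $\iint u_t^2\le E_Q$.

We follow the outer bubble by testing against $\phi$, in the manner of Kaplan \cite{Ka}. Set
\[
Y(t)=\frac\mu{\phi(0)}\int(u+U)\phi,\qquad F(t)=\frac1{\phi(0)}\int\big(f(u^+)-Wu\big)\phi .
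\]
Let $Y_*$ be the value of $Y$ at $u_*$, and let $\delta=\frac12(1-\vartheta)q(\omega)$.

\subsection{The proof of Theorem \ref{pot}}
The theorem follows from four statements, all valid for large $R$. The first one collects a priori bounds.

\begin{proposition}\label{A}
Admissible solutions are global and satisfy $|u|\le K$, $u^+\lesssim\Theta$ and
\begin{equation}\label{sign}
-K(\e h)^{1/2}\le u\le Ch^{-1/2}\quad\text{in }B_L .
\end{equation}
Moreover $Y_*\to-q(\omega)$ as $R\to\infty$, and for some constant $C_0$
\begin{equation}\label{Yineq}
\mu^{-1}\dot Y\le Y+F,\qquad F\le C_0,\qquad Y\ge-C_0 .
\end{equation}
If $Y\le0$ on $(-\infty,T]$, then on this interval
\begin{equation}\label{two}
|u+U|\lesssim\Theta\ \text{ in }B_R,\qquad|u+U|\le Ch^{-1/2}\ \text{ in }B_L .
\end{equation}
\end{proposition}

Next we count the unstable directions.

\begin{proposition}\label{B}
The equilibrium $u_*$ is nondegenerate and has Morse index $2$.
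\end{proposition}

The third statement says that the outer bubble cannot decay while the inner one stays in place.

\begin{proposition}\label{C}
Let $r_0>0$ be sufficiently small, independently of $R$. Let $u$ be admissible, with
\begin{equation}\label{near}
\|u(t)-u_*\|_{L^\infty(B_L)}\le r_0
\end{equation}
for $t\le T$. Then $Y<Y_*+\delta$ for $t\le T$. If \eqref{near} holds for all $t\in\R$, then $u\equiv u_*$.
\end{proposition}

The last one says that the inner bubble cannot leave first.

\begin{proposition}\label{D}
For $r_0$ small and fixed, every admissible solution satisfies \eqref{near} for all $t\in\R$.
\end{proposition}

By Propositions \ref{C} and \ref{D}, the only admissible solution is $u_*$. Together with Proposition \ref{B}, this proves Theorem \ref{pot}.

\subsection{Proof of Proposition \ref{A}}
Put $\e_1=\sqrt{\e a}$, so that $\e\ll\e_1\ll a$. Suppose that on $(-\infty,T]$
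\begin{equation}\label{boot}
|u|\le K,\qquad u\le\e_1\ \text{ outside }B_L,\qquad u\ge-\tfrac14\ \text{ in }B_{\ell+1}.
\end{equation}
These inequalities are strict near $t=-\infty$. We show that they remain strict up to $T$, so that they hold for all times.

Recall that $pK^{p-1}\le\Lambda/4$ and $|W|\le1/4$. Hence $u^-=\max\{-u,0\}$ is a subsolution of $z_t-\Delta z+\frac12V_0z=0$ in $B_L$, and $u^+$ is one in $B_L\setminus B_{\ell+1}$. Comparison with the functions in \eqref{super} gives \eqref{sign}.

Let $X=\sup u^+/\Theta$. By \eqref{sign} and \eqref{boot},
\[
(\partial_t+H)u^+\le f(u^+)+|W|u^+\le\big(C+(\e_1/a)^{p-1}X\big)\Gamma .
\]
By \eqref{weights}, $X\lesssim1$. So the last two inequalities in \eqref{boot} are strict. The hypotheses of Lemma \ref{giga} are now satisfied, so the first one is strict too.

Testing \eqref{veq} with $\phi$, we get
\begin{equation}\label{Yeq}
\mu^{-1}\dot Y=Y+\frac1{\phi(0)}\int\big(\mathcal R(v)-Wu\big)\phi .
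\end{equation}
We have $\mathcal R(v)\le f(u^+)$. Indeed, where $u\le0$ this is the concavity of $f$ on $(-\infty,0]$, and where $u>0$ it follows from $f(U)\le f'(U)U$. This gives the first inequality in \eqref{Yineq}. Moreover
\begin{equation}\label{dom}
f(u^+)h\le Ch^{1-p/2}\ \text{ in }B_L,\qquad\int_{B_R\setminus B_L}f(u^+)h_R\lesssim(\e/a)^{p-1},
\end{equation}
so $F\le C_0$. If $Y$ were ever below $-C_0$, it would tend to $-\infty$. This is impossible, since $|u|\le K$.

Now apply \eqref{Yeq} to $u_*$. By \eqref{rem},
\[
\int_{B_L}|\mathcal R(v_*)-f(v_*)|h\lesssim a,\qquad\int_{B_R\setminus B_L}|\mathcal R(v_*)|h_R\lesssim\e/a .
\]
Hence $Y_*\to-q(\omega)$.

Finally let $Y\le0$ on $(-\infty,T]$. We use the same continuity argument, assuming that $|v|\le\e_1$ outside $B_L$. In $B_L\setminus B_{\ell+1}$ we have
\[
|v_t+H_0v|\le\tfrac38\Lambda|v|+|W|U,
\]
so \eqref{super} gives $|v|\le Ch^{-1/2}$ in $B_L$. With $X=\sup|v|/\Theta$, the right-hand side of \eqref{veq} is then bounded by $C(1+X\e_1/a)\Gamma$. Since $|Y|\le C_0$, we also have $R^{-N}|\int v\phi|\lesssim\e R^{2-N}$. Lemma \ref{linear} gives $X\lesssim1$. This improves the assumption and proves \eqref{two}.\qed

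\subsection{Separation of the two scales}
Propositions \ref{B} and \ref{C} rest on the same estimates. Let $d$ be defined on $(-\infty,T]$ in one of two ways.
\begin{itemize}
\item[(L)] $d$ is a bounded solution of the linearization of \eqref{PV} at $u_*$. We set $\iota=0$.
\item[(N)] $d=u-u_*$, where $u$ is admissible and satisfies $Y\le0$ and \eqref{near}. We set $\iota=1$.
\end{itemize}
In both cases
\[
d_t+\LL d=(b-W)d,\qquad b=\int_0^1f'(u_*+s\iota d)\,ds-f'(U).
\]
We describe the outer part of $d$ by $y=R^{-N}\int d\phi$. We describe its inner part by the bounded solution $\zeta$ of
\[
\zeta_t+H_0\zeta=\one_{B_L}(b-W)d\quad\text{in }\R^N\times(-\infty,T].
\]
Write $\zeta=\alpha\psi+\zeta^\perp$ with $\zeta^\perp\perp\psi$, and let $\zeta_+$ be the component of $\zeta$ along the first eigenfunction of $\LL_0$. We denote by $m(t)$, $\bar y(t)$, $n(t)$, $n_\infty(t)$ the suprema over $(-\infty,t]$ of
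\[
\|d\|_{L^\infty(B_L)},\qquad|y|,\qquad\|\zeta\|_2,\qquad\|\zeta\|_\infty,
\]
respectively. In case (N), \eqref{Yineq} gives $\bar y\lesssim\e R^{2-N}$, so that
\begin{equation}\label{ybar}
\e\bar y\lesssim\eta,\qquad\bar y\lesssim\sqrt\eta .
\end{equation}

\begin{lemma}\label{red}
Let $r_0$ be small. Then $\iota n_\infty\le2r_0$ and
\begin{gather}
|d-y\phi|\lesssim(m+\bar y/a)\Theta,\qquad|\dot y-\mu y|\lesssim(m+\bar y/a)\e R^{-N},\label{r1}\\
n+n_\infty\lesssim m\lesssim n+\bar y .\label{r2}
\end{gather}
There are $\nu,\kappa,C>0$, independent of $r_0$, such that for $t\le t'\le T$
\begin{equation}\label{r3}
\|\zeta^\perp(t)\|_2\le e^{-\nu(t'-t)}\|\zeta_+(t')\|_2+\Big[C(\iota n_\infty+\tau)n+\tO(\e am+\e\bar y)\Big](t'),
\end{equation}
and
\begin{multline}\label{r4}
\big|\dot\alpha-\gamma\alpha(\iota\alpha-2\tau)-\gamma_1\phi(0)y\big|\le\tfrac\gamma4(\iota|\alpha|+\tau)|\alpha|+C(\iota\|\zeta\|_2+\tau)\|\zeta^\perp\|_2\\
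+\tO\big(\e am+(R^{-\kappa}+\iota m)\e\bar y\big).
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{vstar} and \eqref{two}, $|v_*+s\iota d|\lesssim\Theta$. Hence $|b|\lesssim h^{-1}$ in $B_L$, and $|b|\lesssim a^{p-2}\Theta=\Gamma/a$ outside. Put $g=d-y\phi$, $X=\sup|g|/\Theta$ and $A=m+\bar y/a$. Then
\[
|(b-W)d|\lesssim(A+X\e/a)\Gamma,
\]
and Lemma \ref{linear} gives \eqref{r1}. By \eqref{green}, $|\zeta|\lesssim mh^{-1}$ in $\R^N$, which is the first half of \eqref{r2}.

In $B_L$ we have $f'(U)\le CR^{-2}\e h$. Therefore
\[
(\partial_t+H_0)(g-\zeta)=f'(U)g-(\dot y-\mu y)\phi=\tO(\e R^{-2}A)\quad\text{in }B_L,
\]
while $|g-\zeta|\lesssim\e A$ on $\partial B_L$. Since $R^{-2}\le\e$, comparison with $1$ and $h$ yields
\begin{equation}\label{dz}
d=\zeta+y\phi+\tO(\e^2Ah),\qquad|d-\zeta|\lesssim(\e am+\e\bar y)h\qquad\text{in }B_L .
\end{equation}
In case (N) this gives $|d-\zeta|\lesssim\e ah\le a$, and so $n_\infty\le2r_0$.

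Define on $\R^N$
\[
b_0=\int_0^1f'(\omega-\tau\psi+s\iota\zeta)\,ds,\qquad\mathcal N=\big(b_0-f'(\omega)\big)\zeta .
\]
As $f'$ is locally Lipschitz, \eqref{vstar}, \eqref{dz} and the bound $U\le C\e ah$ show that $|b-b_0|\lesssim\e ah$ in $B_L$. Consequently
\begin{equation}\label{zeq}
\zeta_t+\LL_0\zeta=\mathcal N+\mathcal E,\qquad\mathcal E=\one_{B_L}(b-W)(d-\zeta)+\mathcal E',
\end{equation}
where $|\mathcal E'|\lesssim\e am$ in $B_L$ and $|\mathcal E'|\lesssim mh^{-2}$ outside. Thus
\[
\|\mathcal E\|_2+\|\mathcal E\|_\infty\lesssim\e am+\e\bar y,\qquad\|\mathcal N\|_2\le C(\iota n_\infty+\tau)\|\zeta\|_2 .
\]
Parabolic smoothing gives $n_\infty\le C(n+\sup\|\mathcal E\|_\infty)$. With \eqref{dz} we get $m\le Cn+\tO(am+\bar y)$, which completes \eqref{r2}.

Zero is isolated in the spectrum of $\LL_0$. We obtain \eqref{r3} by integrating the stable part of \eqref{zeq} from $-\infty$, and the unstable part backwards from $t'$.

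It remains to test \eqref{zeq} with $\psi$. In $B_L$ we have $|\phi\psi|\lesssim\e$ and
\[
b-W=f'(\omega)-W_0+\tO(\iota m+\tau+a).
\]
So \eqref{dz} and Lemma \ref{outer} give
\[
\int\mathcal E\psi=\gamma_1\phi(0)y+\tO\big(\e am+(R^{-\kappa}+\iota m)\e\bar y\big).
\]
Since $f''$ is continuous,
\[
\big|b_0-f'(\omega)-f''(\omega)(\tfrac\iota2\zeta-\tau\psi)\big|\le\delta_0(\iota|\zeta|+\tau),
\]
where $\delta_0$ is as small as we wish when $r_0$ is small and $R$ is large. Inserting $\zeta=\alpha\psi+\zeta^\perp$ in $\int\mathcal N\psi$, we obtain \eqref{r4}.
\end{proof}

\subsection{Proof of Proposition \ref{B}}
The second variation of $E$ at $u_*$ is negative definite on the span of $u_*^+$ and $u_*^-$. It is therefore enough to show that the linearized operator has at most two nonpositive eigenvalues, counted with multiplicity.

Each element of the corresponding spectral subspace is the value at $t=0$ of a solution of type (L) on $(-\infty,0]$. If this subspace had dimension at least three, we could choose $d\ne0$ with $y(0)=0$ and $\zeta_+(0)=0$. Evaluate all suprema at $t=0$.

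Integrating \eqref{r1} backwards gives $\bar y\lesssim\e(m+\bar y/a)$, hence $\bar y\lesssim\e m$. By \eqref{r2} and \eqref{r3}, $m\lesssim n$ and $\|\zeta^\perp\|_2\lesssim\tau n$. Then \eqref{r4} reads
\[
|\dot\alpha+2\gamma\tau\alpha|\le\tfrac\gamma4\tau|\alpha|+\tO(\e an).
\]
As $\alpha$ is bounded, $|\alpha|\lesssim(\e a/\tau)n$. By \eqref{scales}, $n=0$. So $m=\bar y=0$, and $d=0$ by \eqref{r1}, a contradiction.\qed

\subsection{Proof of Proposition \ref{C}}
Decreasing $T$ if necessary, we may assume that $Y\le Y_*+\delta<0$ on $(-\infty,T]$. We are then in case (N), and we must exclude equality at $T$. By \eqref{r4}, \eqref{ybar} and Young's inequality,
\begin{equation}\label{ric}
\dot\alpha\ge\tfrac\gamma2\alpha^2+\gamma_1\phi(0)y-C\big(\tau^2+\|\zeta^\perp\|_2^2\big)-\tO\big(\e am+(R^{-\kappa}+m)\eta\big).
\end{equation}

\emph{Step 1: the inner bubble barely moves until shortly before $T$.} Let $T_0=\eta^{-1/2}$, and note that $T_0\ll R^2$. Fix $t'\le T$. By \eqref{r2} and \eqref{r3},
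\[
\|\zeta^\perp(t)\|_2\le Cr_0\,n(t')+\tO(\eta)\qquad\text{for }t\le t'-T_0 .
\]
Since $\e a\ll\sqrt\eta$, on the same interval \eqref{ric} gives
\[
\dot\alpha\ge\tfrac\gamma2\alpha^2-k^2,\qquad k=Cr_0\,n(t')+\tO(\sqrt\eta).
\]
If $\alpha$ were ever below $-2k/\sqrt\gamma$, it would be unbounded in the past. If it exceeds $2k/\sqrt\gamma$, then $\dot\alpha\ge\gamma\alpha^2/4$ from that time on. Hence $|\alpha|\le C(k+1/T_0)$ for $t\le t'-2T_0$. For small $r_0$ we conclude that
\[
n(t'-2T_0)\le\tfrac12n(t')+\tO(\sqrt\eta).
\]
We iterate this $\lceil\log^2R\rceil$ times and use \eqref{r2} and \eqref{r3} once more. This gives a time $T_1$, with $T-T_1\ll R^2$, such that
\begin{equation}\label{small}
m+n\lesssim\sqrt\eta,\qquad\|\zeta^\perp\|_2\lesssim\eta\qquad\text{for }t\le T_1 .
\end{equation}

\emph{Step 2: $Y$ cannot rise.} Suppose that $Y(T)=Y_*+\delta$. By \eqref{Yineq}, $\dot Y\le\mu C_0$, so $Y\ge Y_*+\delta/2$ on $[T-cR^2,T]$. On this interval
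\[
\phi(0)y=\frac{\phi(0)^2}{\mu R^N}(Y-Y_*)\gtrsim\eta .
\]
By \eqref{small} and \eqref{scales}, all the negative terms in \eqref{ric} are $\ll\eta$ for $t\le T_1$. Thus $\dot\alpha\gtrsim\alpha^2+\eta$ on $[T-cR^2,T_1]$. Such an inequality can hold only for a time $\tO(\eta^{-1/2})\ll R^2$. This is a contradiction.

\emph{Step 3: solutions which stay close forever.} Let \eqref{near} hold on $\R$. Then (N) and \eqref{small} hold on $\R$, and we take all suprema over $\R$. Since $y$ is bounded, integrating \eqref{r1} from $+\infty$ gives $\bar y\lesssim\e m$. Hence $m\lesssim n$ and $\|\zeta^\perp\|_2\lesssim\sqrt\eta\,n$. As $\eta\le\e a$, \eqref{r4} becomes
\[
|\dot\alpha-\gamma\alpha(\alpha-2\tau)|\le\tfrac\gamma4(|\alpha|+\tau)|\alpha|+\tO(\e an).
\]
Suppose that $n>0$ and let $\rho=\min\{\tau,n/2\}$. By \eqref{scales} and \eqref{small}, $\e an\ll\tau\rho$. So $|\alpha|$ is strictly decreasing whenever it equals $\rho$. Since $\alpha\to0$ as $t\to-\infty$, we have $|\alpha|\le n/2$ for all times. Then $n\le n/2+\tO(\sqrt\eta)n$, which is absurd. Thus $n=0$, and $d=0$ as before.\qed

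\subsection{Proof of Proposition \ref{D}}
We take $r_0$ so small that $\omega$ is the only solution of \eqref{ref} within distance $r_0$ of $\omega$ in $L^\infty$. Suppose that, along a sequence $R\to\infty$, there are admissible solutions for which equality holds in \eqref{near} at a first time $T$. By Proposition \ref{C}, $Y<Y_*+\delta$ up to $T$. We pass to subsequences freely.

\emph{Step 1: a fixed amount of energy is lost.} By \eqref{sign} and parabolic estimates, $u(T+\cdot)$ converges locally uniformly to a solution of
\[
w_t+H_0w+W_0w=f(w),\qquad0\le w\le Ch^{-1/2}.
\]
By \eqref{two}, $\|w(0)-\omega\|_\infty=r_0$. So $w$ is not stationary on $[-1,0]$. By \eqref{energy}, \eqref{Estar} and lower semicontinuity, there is $c_0>0$ such that, for large $R$,
\begin{equation}\label{drop}
E(u(t))\le J(\omega)-c_0\qquad\text{for }t\ge T .
\end{equation}

\emph{Step 2: the flux drops.} Fix $s_0$ with $e^{s_0}\delta>2C_0$. Let $T'$ be the first time after $T$ at which $Y=0$, or $T+s_0/\mu$ if this comes earlier. Call $t\in[T,T']$ \emph{good} if $\|u_t(t)\|_2\le R^{-1}\log R$. The other times have measure at most $E_QR^2/\log^2R=o(1/\mu)$. We claim that
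\begin{equation}\label{flux}
F(t)\le\vartheta q(\omega)+o(1)\qquad\text{uniformly over good times}.
\end{equation}

Take any sequence of good times. By \eqref{sign} and elliptic estimates, a subsequence of $u(t)$ converges locally uniformly to a solution $w\ge0$ of \eqref{ref}. By \eqref{dom} and Lemma \ref{outer}, $F(t)\to q(w)$. By \eqref{two}, $\|u(t)\|_2\lesssim1+aR^{N/2}\ll R$, so $\int uu_t\to0$. The second identity in \eqref{energy}, Fatou's lemma and \eqref{drop} now give
\[
J(w)=\Big(\frac12-\frac1{p+1}\Big)\int w^{p+1}\le\liminf E(u(t))<J(\omega).
\]
Thus \eqref{flux} follows from Proposition \ref{fold}(iii).

\emph{Step 3: conclusion.} We integrate \eqref{Yineq}, using \eqref{flux} at good times and $F\le C_0$ at the others. For $T\le t\le T'$,
\[
Y(t)+\vartheta q(\omega)\le e^{\mu(t-T)}\big(Y_*+\delta+\vartheta q(\omega)+o(1)\big)=e^{\mu(t-T)}\big(-\delta+o(1)\big).
\]
Hence $Y$ stays negative, $T'=T+s_0/\mu$, and $Y(T')<-C_0$. This contradicts \eqref{Yineq}.\qed

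\section{The proof of Theorem \ref{main}}\label{sec:domains}

Fix $R$, $V$ and $u_*$ as in Theorem \ref{pot}. After a translation and a scaling, we may assume that \eqref{PV} is posed in a ball $B$ compactly contained in $D$. We extend functions by zero and regard all operators as acting on $L^2(D)$. Let $G=(-\Delta+V)^{-1}$, with Dirichlet conditions on $\partial B$.

\subsection{Choice of the holes}
We use the following special case of a theorem of Dal Maso and Malusa \cite{DM}, which extends the periodic construction of \cite{CM}.

\emph{If $0\le\widehat V\in L^\infty(D)$, there are domains $\Omega_j$, each obtained by removing finitely many disjoint closed balls contained in $D$, such that $(-\Delta_{\Omega_j})^{-1}g\to(-\Delta_D+\widehat V)^{-1}g$ weakly in $H^1_0(D)$ for every $g\in L^2(D)$.}

Taking $g=1$, for which the limit is positive in $D$, we see that the volume of the holes tends to zero. We apply this with $\widehat V=V$ in $B$ and $\widehat V=k$ in $D\setminus B$. As $k\to\infty$, $(-\Delta_D+\widehat V)^{-1}\to G$ strongly.

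All these operators are uniformly bounded from $H^{-1}(D)$ to $H^1_0(D)$. By compactness, both convergences hold in the operator norm of $L^2(D)$. A diagonal choice gives domains $\Omega_j$ of the required form, with $|D\setminus\Omega_j|\to0$ and
\[
G_j:=(-\Delta_{\Omega_j})^{-1}\to G\quad\text{in norm}.
\]

By the functional calculus, the associated semigroups converge in norm for each $t>0$. They are dominated by the Gaussian, so they are bounded by $Ct^{-N/4}$ from $L^2$ to $L^\infty$, with $N/4<1$. Likewise the $G_j$ are uniformly bounded from $L^2$ to $L^\infty$. By interpolation, the semigroups and the $G_j$ converge in norm from $L^2$ to $L^{2p}$.

The map $f:L^{2p}\to L^2$ is $C^1$. Duhamel's formula and Gronwall's lemma therefore give the following continuity property. If initial data converge in $L^{2p}$ and the solution of \eqref{PV} exists on $[0,t_0]$, then for large $j$ so do the solutions of \eqref{P} in $\Omega_j$. They are uniformly bounded in $L^{2p}$, and converge in $L^{2p}$ at each time.

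\subsection{Proof of (i)}
The maps $u-G_jf(u)$ converge to $u-Gf(u)$ in $C^1$ on bounded subsets of $L^{2p}(D)$. The derivative of the limit at $u_*$ is invertible. So there is a closed ball $\mathcal U\subset L^{2p}(D)$, centered at $u_*$, which contains no other equilibrium of \eqref{PV} and, for large $j$, exactly one equilibrium $\bar u_j$ of \eqref{P} in $\Omega_j$. Moreover $\bar u_j\to u_*$, so $\bar u_j$ changes sign.

The compact self-adjoint operators $G_j^{1/2}f'(\bar u_j)G_j^{1/2}$ converge in norm to $G^{1/2}f'(u_*)G^{1/2}$. For large $j$ they have exactly two eigenvalues greater than $1$, and $1$ is not an eigenvalue. This proves (i).

\subsection{Proof of (ii)}
We show that, for large $j$, every nonconstant solution issuing from $\bar u_j$ reaches negative energy. Suppose instead that, along a subsequence, there are such solutions $u_j$ with nonnegative energy throughout.

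Each $u_j$ must leave $\mathcal U$. Otherwise it would be global and bounded, and would converge to $\bar u_j$, against the strict decrease of the energy. Translate time so that $u_j$ first meets $\partial\mathcal U$ at $t=0$.

For $t\le0$, the $u_j$ are uniformly bounded in $L^\infty\cap H^1_0(D)$, and their time derivatives are locally bounded in $L^2_{t,x}$. A subsequence thus converges in $C_{\rm loc}((-\infty,0];L^{2p})$ to a solution $u$ of \eqref{PV}, which lies in $\mathcal U$ and has $u(0)\in\partial\mathcal U$. Its limit points as $t\to-\infty$ are equilibria in $\mathcal U$. So $u$ issues from $u_*$ and is not constant.

By Theorem \ref{pot}, $E(u(t))<0$ on some interval $[t_1,t_2]$. By \eqref{energy},
\[
\int_{t_1}^{t_2}E(u)\,dt=\Big(\frac12-\frac1{p+1}\Big)\int_{t_1}^{t_2}\|u\|_{p+1}^{p+1}\,dt-\frac14\big(\|u(t_2)\|_2^2-\|u(t_1)\|_2^2\big).
\]
The same identity holds for $u_j$, and the right-hand sides converge. So the energy of $u_j$ becomes negative, a contradiction. We fix a large $j$ and set $\Omega=\Omega_j$, $\bar u=\bar u_j$.

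\subsection{Proof of (iii)}
By (i), $\bar u$ is hyperbolic with two unstable directions. Choose a closed ball around it in $C_0(\Omega)$ which contains no other equilibrium, and such that solutions remaining in it for all $t\ge0$ lie on the local stable manifold.

Suppose that global solutions, with data tending to $\bar u$, leave this ball. Their exit times tend to infinity and their energies are nonnegative. Translating the exit times to $0$ and passing to the limit, we obtain a nonconstant solution issuing from $\bar u$ whose energy is never negative. This has just been excluded.

Hence every global solution starting near $\bar u$ lies on the local stable manifold and converges to $\bar u$. In particular a neighborhood of $\bar u$ is disjoint from $\G_0$.\qed

\section{Further results}

\subsection{Energy sublevels}
By Theorem \ref{main}(iii), every $u_0\in\G\cap H^1_0(\Omega)$ close to $\bar u$ and different from it has strictly larger energy. Thus $\bar u$ is a strict local minimizer of the energy on $\G$, although it is a saddle point in the whole space. In particular $\{u_0\in\G:E(u_0)\le E(\bar u)\}$ has an isolated point and is disconnected.

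\subsection{Stability of the example}
Apart from the choice of the holes, Section \ref{sec:domains} uses only the norm convergence of the resolvents. It applies equally to small smooth deformations of $\Omega$, with $(\Omega,\bar u)$ as the limit. So \eqref{question} fails on an open set of domains, and it cannot be restored by a generic smooth perturbation.

\subsection{Remaining cases}
The restriction \eqref{range} comes from \eqref{scales}: the fold must be crossed in a time much shorter than $R^2$, while the flux remains a small perturbation of the outer bubble. We have not treated smaller exponents or dimensions $N\ge4$. Our domains have many holes, and we do not know whether \eqref{question} holds in convex domains. Nor does Theorem \ref{main} decide whether $\G$ itself is connected, since orbits from equilibria of higher energy may reach $\bar u$.

\end{document}
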